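\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\length}{length}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}\newcommand{\LL}{\mathcal{L}}
\newcommand{\alg}{\mathrm{alg}}\newcommand{\st}{\mathrm{st}}
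\newcommand{\SNM}{\mathcal{S}_k^{\mathrm{NM}}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title[A short proof of Brown's lower bound]{A short proof of Brown's lower bound towards the Bloch-Kato conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a level one newform of weight $2k-2$ with $k$ even, and let $p>2k-2$ be a prime for which $\ov{\rho}_f$ is irreducible. Brown showed that the length of the Selmer group of $\rho_f\otimes\varepsilon^{1-k}$ is at least the valuation of $L_{\alg}(k,f)$ minus the valuations of four auxiliary $L$-values. We give a short proof, which does not need $f$ to be ordinary. The congruence is read off from one convergent Eisenstein series, weighted by the character of a minor so that its pullback has level one. The Selmer classes are read off from one column of a matrix representation.
\end{abstract}

\maketitle

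\section{Introduction}

The Bloch-Kato conjecture predicts the orders of the Selmer groups of a modular form from the critical values of its $L$-function. For a level one newform $f$ of weight $2k-2$, the value $L(k,f)$ should govern the Selmer group of the divisible module $W$ attached to $\rho_f\otimes\varepsilon^{1-k}$. Brown proved a first divisibility in this direction in \cite{Bro07}. In \cite{Bro11} he strengthened it to
\[
\ord_\varpi L_{\alg}(k,f)\le \length_\OO \Sel(W)
\]
when certain auxiliary $L$-values are units; in general their valuations are subtracted from the left side. Agarwal and Brown \cite{AB} extended the method to square-free level. The Iwasawa main conjecture (\cite{SU14}, and recently \cite{Xu}) gives another approach to such bounds, with much heavier machinery. Here we give a short proof of the full result of \cite{Bro11}, that is, of Theorem 8.3 and Corollary 8.4 of its arXiv version. The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:main}.

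We keep Brown's strategy, which descends from Ribet \cite{Rib}. One first shows that the Saito-Kurokawa lift $F_f$ is congruent to forms that are not lifts, by pulling back an Eisenstein series from $\Sp_8$. One then finds extensions in the Galois representations of these forms. We replace the technical core of each step.

For the first step, \cite{Bro11} uses an adelic Eisenstein series of level $N$ outside its range of convergence. It needs the functional equation, a double coset analysis to prove that the pullback is cuspidal, Shimura's inner product formula at level $N$, and a trace to level one. Instead we multiply each term of Siegel's convergent series by $\chi$ of a $4\times4$ minor. A short matrix computation turns the pullback into a sum of Hecke translates of the level one reproducing kernel. Its level, its cuspidality and its spectral expansion are then visible at once (Proposition \ref{prop:pullback}). One Fourier coefficient gives the congruence of Hecke eigenvalues, so we need neither an integral normalization of $F_f$ nor a form congruent to it.

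For the second step, \cite{Bro11} extends a lattice theorem of Urban \cite{Urb01} to three constituents, by an induction on powers of the maximal ideal together with theorems of Carayol. We replace this with a dichotomy for the first column of the representation (Theorem \ref{thm:column}). It follows from one trace identity and Nakayama's lemma, and it does not require the representations to be irreducible.

Several of the ideas are borrowed. Using the level to confine an Eisenstein series to the open orbit is due to Garrett \cite{Gar}, and the passage from that orbit to Hecke operators is the basis of the pullback formulas of Garrett and B\"ocherer; our weight is a way of doing this without leaving level one. Proposition \ref{prop:integral} is essentially a case of a theorem of Pitale, Saha and Schmidt \cite{PSS}, who assume $p\geq 2k$, and we prove it by the same two steps. Katsurada \cite{Kat08} deduced congruences from denominators of standard $L$-values. The calculus of matrix entries in Section \ref{sec:lattices} comes from Wiles \cite{Wil} and Bella\"iche-Chenevier \cite{BC}. The latter also eliminate an entry by means of a vanishing Selmer group, and Berger and Klosin \cite{BeK} apply their methods to Saito-Kurokawa deformations. The cyclic lattice appears in \cite{Urb01}, the Fitting ideal argument in \cite{MW}, and the use of Herbrand's theorem in \cite{Bro07}.

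Nothing proved in \cite{Bro11} is used. We quote classical level one formulas, the $q$-expansion principle, the freeness of modular cohomology over the Hecke algebra, Fontaine-Laffaille theory, Herbrand's theorem, and the Galois representations of Siegel eigenforms. Each is stated where it is needed.

\section{Notation}

Throughout, $k$ is even, $f\in S_{2k-2}(\SL_2(\Z))$ is a newform, and $p>2k-2$ is prime. The existence of $f$ forces $k\ge10$. We fix an even primitive Dirichlet character $\chi$ of conductor $N>1$ and a fundamental discriminant $D<0$, with $p\nmid ND$. Characters are extended by zero and multiplied pointwise, so that $L(s,\chi^2)$, for example, has no Euler factors at the primes dividing $N$. Gauss sums are written $\tau(\chi)$.

Fix an isomorphism $\C\cong\ov{\Q}_p$. A number is \emph{integral} if it lies in the valuation ring of $\ov{\Q}_p$, and $a\sim b$ means that $a=ub$ for a unit $u$ of that ring. Thus $(2k-2)!\sim N\sim\tau(\chi)\sim1$. Let $E/\Q_p$ be a finite extension with ring of integers $\OO$ and uniformizer $\varpi$. We enlarge $E$ freely, since this multiplies lengths and valuations by the same factor.

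Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $p$ and $\infty$. Frobenius elements are arithmetic, and the cyclotomic character $\varepsilon$ has Hodge-Tate weight $1$. The representation $\rho_f:G\to\GL_2(\OO)$ of $f$ is crystalline at $p$ with weights $0$ and $2k-3$. We assume that $\ov{\rho}_f$ is irreducible; being odd, it is then absolutely irreducible. Let $T=\OO^2$ with the action $\sigma=\rho_f\otimes\varepsilon^{1-k}$, and put $W=T\otimes E/\OO$.

Put $\Gamma=\Sp_4(\Z)$ and $e(z)=e^{2\pi iz}$. For $g\in\Sp_4(\Q)$ with blocks $a_g,b_g,c_g,d_g$, put $j(g,Z)=\det(c_gZ+d_g)$ and $(F|g)(Z)=j(g,Z)^{-k}F(gZ)$. Let $\mathcal{S}_k$ be the space of Siegel cusp forms of weight $k$ for $\Gamma$. We write $F=\sum_h A_F(h)e(\Tr hZ)$, and $F^c$ for the form with conjugate coefficients. Petersson products are taken over a fundamental domain, with the measures $y^{-2}dx\,dy$ and $\det(Y)^{-3}dX\,dY$. Finally, for $x\in\M_4(\Q)$ acting on row vectors, set
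\[
\nu(x)=[\Z^4:\{v\in\Z^4: vx\in\Z^4\}].
\]
This is the product of the denominators of the elementary divisors of $x$.

\section{Siegel Eisenstein series}

\subsection{Definition and integrality}

Let $\mathcal{C}$ be the set of lower halves $(c\ d)$ of matrices in $\Sp_8(\Z)$. Taking row spaces identifies $\GL_4(\Z)\backslash\mathcal{C}$ with the set of Lagrangian subspaces of $\Q^8$, and the rows of $(c\ d)$ are a basis of the integer points of their span. Suppose that four columns of $(c\ d)$ form a nonsingular matrix $x$ and the other four form $y$. The span is then the graph of $x^{-1}y$, so
\begin{equation}\label{eq:minor}
|\det x|=\nu(x^{-1}y).
\end{equation}

By a \emph{section} we mean a function $\phi$ on $\mathcal{C}$ with integral values such that $\phi(m')=\chi(\det a)\phi(m)$ whenever $m'\equiv am\pmod N$ with $a\in\GL_4(\Z/N\Z)$. Since $k>5$, the series
\[
\EE_\phi(Z)=\sum_{(c\ d)\in\GL_4(\Z)\backslash\mathcal{C}}\phi(c\ d)\det(cZ+d)^{-k}
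\]
converges absolutely. It is a modular form of degree $4$ for the principal congruence subgroup of level $N$. Put
\[
\Lambda=\pi^{6-5k}L(k,\chi)L(2k-2,\chi^2)L(2k-4,\chi^2).
\]

We recall two formulas from the level one theory. Let $h$ run over the positive definite half-integral matrices of size $4$. Siegel's formula \cite[\S18]{Maa} says that
\begin{equation}\label{eq:siegel}
\sum_{u\in\Sym_4(\Z)}\det(Z+u)^{-k}=\frac{2^{a}\pi^{4k-4}}{(2k-2)!\,(2k-4)!}\sum_h\det(2h)^{k-5/2}e(\Tr hZ)
\end{equation}
for an integer $a$. Write $\det(2h)=\Delta n^2$, where $\Delta$ is the discriminant of $\Q(\sqrt{\det 2h})$. By \cite{Kit} and \cite{Kat99},
\begin{equation}\label{eq:series}
\sum_{u\in\Sym_4(\Q)/\Sym_4(\Z)}\frac{e(\Tr hu)}{\nu(u)^{s}}=\frac{L(s-2,\chi_\Delta)}{\zeta(s)\zeta(2s-2)\zeta(2s-4)}\prod_\ell Q_\ell(\ell^{-s}),
\end{equation}
where $Q_\ell\in\Z[X]$ has constant term $1$ and $Q_\ell(X)=(\ell^5X^2)^{\ord_\ell n}Q_\ell(\ell^{-5}X^{-1})$.

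We also use the $q$-expansion principle (\cite[Chapter V]{FC}; see \cite{PSS} for this form). If a modular form of degree $4$ and level prime to $p$ has integral Fourier coefficients, then so do its translates by $\Sp_8(\Z)$.

\begin{proposition}\label{prop:integral}
For every section $\phi$, the Fourier coefficients of $\Lambda\EE_\phi$ are integral.
\end{proposition}

\begin{proof}
The relation $m'\equiv am$ has finitely many classes in $\mathcal{C}$, and $\Sp_8(\Z)$ permutes them transitively. Hence $\phi$ is an integral combination of translates of the section $\phi_0$ that equals $\chi(\det c)$ if $d\equiv0\pmod N$ and vanishes otherwise. By the $q$-expansion principle it suffices to treat $\phi_0$.

The pairs with $d\equiv0\pmod N$ are those with $c^{-1}d=Nu$, where $u\in\Sym_4(\Q)$ has denominators prime to $N$. For these, $|\det c|=\nu(u)$ by (\ref{eq:minor}). Thus
\[
N^{4k}\EE_{\phi_0}(NZ)=\sum_{u\in\Sym_4(\Q)}\chi(\nu(u))\nu(u)^{-k}\det(Z+u)^{-k}.
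\]
Apply (\ref{eq:siegel}) and the twist by $\chi$ of the Dirichlet series identity (\ref{eq:series}). Up to a unit, the $h$th coefficient of $\Lambda\EE_{\phi_0}(NZ)$ is
\[
\Bigl(n^{2k-5}\prod_\ell Q_\ell(\chi(\ell)\ell^{-k})\Bigr)\cdot\Bigl(\pi^{2-k}\Delta^{k-5/2}L(k-2,\chi\chi_\Delta)\Bigr).
\]
The first factor is integral, because $n^{2k-5}Q_p(\chi(p)p^{-k})\sim Q_p(\ov{\chi}(p)p^{k-5})$.

For the second, let $\psi$ be the primitive character inducing $\chi\chi_\Delta$ and let $q$ be its conductor. The $p$-component of $\psi$ is that of $\chi_\Delta$, so $q\sim\Delta$ and $\tau(\psi)\sim\Delta^{1/2}$. The omitted Euler factors are integral, so the functional equation makes the second factor an integral multiple of $L(3-k,\ov{\psi})$. Now $(1-\ov{\psi}(b)b^{k-2})L(3-k,\ov{\psi})$ is integral for every $b$ prime to $pq$ \cite[Theorem 12.2]{Was}. Choose $b$ to be a primitive root modulo $p$ and congruent to $1$ modulo the prime-to-$p$ part of $q$. Then $\psi(b)=\pm1$, while $b^{k-2}\not\equiv\pm1\pmod p$ since $0<2k-4<p-1$. So $L(3-k,\ov{\psi})$ is integral.
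\end{proof}

\subsection{The pullback}

Let $F_0,\dots,F_r$ be an orthogonal basis of Hecke eigenforms of $\mathcal{S}_k$. We need two more level one formulas. The first is the reproducing kernel \cite[\S6]{Kli}:
\begin{equation}\label{eq:kernel}
\sum_{\gamma\in\Gamma}\det(Z_1+\gamma Z_2)^{-k}j(\gamma,Z_2)^{-k}=\kappa\sum_i\frac{F_i^c(Z_1)F_i(Z_2)}{\langle F_i,F_i\rangle}.
\end{equation}
Up to sign and a power of $2$, the constant $\kappa$ is $\pi^3/((k-1)(k-2)(2k-3))$, so $\kappa\sim\pi^3$. The second is B\"ocherer's Hecke series identity \cite{Boc}. For an eigenform $F$ and $\operatorname{Re}s>5$,
\begin{equation}\label{eq:hecke}
\sum_{g\in\Gamma\backslash\Sp_4(\Q)}\nu(g)^{-s}F|g=\frac{L_{\st}(s-2,F)}{\zeta(s)\zeta(2s-2)\zeta(2s-4)}\,F.
\end{equation}
Here $L_{\st}$ is the standard $L$-function of degree $5$, normalized to have center $1/2$.

\begin{proposition}\label{prop:pullback}
The function
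\[
\pi^{9-5k}\sum_i\frac{L_{\st}(k-2,F_i,\chi)}{\langle F_i,F_i\rangle}F_i^c(Z_1)F_i(Z_2)
\]
has integral Fourier coefficients.
\end{proposition}

\begin{proof}
Split $c=(c_1\ c_2)$ and $d=(d_1\ d_2)$ into blocks of two columns, put $x_i=(c_i\ d_i)\in\M_4(\Z)$, and take the section
\[
\phi(c\ d)=\chi(\det x_1).
\]
Since $\chi(0)=0$, only pairs with $\det x_1\ne0$ contribute to $\EE_\phi$. For such a pair write $x_1^{-1}x_2=\diag(-1_2,1_2)\,g$. With $J$ the standard alternating matrix, the symmetry of $c\,{}^td$ reads $x_1J\,{}^tx_1+x_2J\,{}^tx_2=0$, which says exactly that $g\in\Sp_4(\Q)$. So the classes of these pairs correspond bijectively to the elements $g$ of $\Sp_4(\Q)$, and $|\det x_1|=\nu(g)$ by (\ref{eq:minor}). For $Z=\diag(Z_1,Z_2)$ we have
\[
cZ+d=x_1\begin{pmatrix}Z_1&-gZ_2\\1_2&1_2\end{pmatrix}\begin{pmatrix}1_2&0\\0&c_gZ_2+d_g\end{pmatrix}.
\]
Taking determinants, and recalling that $k$ and $\chi$ are even, we get
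\[
\EE_\phi(\diag(Z_1,Z_2))=\sum_{g\in\Sp_4(\Q)}\chi(\nu(g))\nu(g)^{-k}\det(Z_1+gZ_2)^{-k}j(g,Z_2)^{-k}.
\]
Sum over each coset $\Gamma g$ by (\ref{eq:kernel}), and then over the cosets by the twist of (\ref{eq:hecke}) at $s=k$. This shows that $\Lambda\EE_\phi(\diag(Z_1,Z_2))$ is the unit $\kappa\pi^{-3}$ times the function in the statement. Its Fourier coefficients are finite sums of those of $\Lambda\EE_\phi$, so Proposition \ref{prop:integral} applies.
\end{proof}

\section{The Saito-Kurokawa correspondence}

Let $\HH$ be the polynomial ring over $\OO$ in variables indexed by the primes $\ell$. Let the $\ell$th variable act on $\mathcal{S}_k$ as the Hecke operator $T^S(\ell)$, and on $S_{2k-2}(\SL_2(\Z))$ as $T(\ell)+\ell^{k-1}+\ell^{k-2}$. The first action preserves integrality of Fourier coefficients. The image of the second is the whole elliptic Hecke algebra $\T$ over $\OO$.

The Saito-Kurokawa correspondence \cite[\S6]{EZ} is an $\HH$-linear isomorphism from $S_{2k-2}(\SL_2(\Z))$ onto the Maass subspace of $\mathcal{S}_k$. Let $\SNM$ be the orthogonal complement of this subspace. We choose each $F_i$ in one of the two, with $F_0=F_f$ the lift of $f$, and we write $\lambda_i:\HH\to\OO$ for the eigenvalues of $F_i$. The Satake parameters of the lift give
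\begin{equation}\label{eq:factor}
L_{\st}(s,F_f)=\zeta(s)L(s+k-1,f)L(s+k-2,f).
\end{equation}

Fix a half-integral $h_D>0$ of size $2$ with $\det(2h_D)=|D|$. Then $A_{F_f}(h_D)$ is the $|D|$th coefficient of the form $g_f$ of weight $k-1/2$ from which $F_f$ is built. Up to powers of $2$ and $3$, the formulas of Kohnen-Skoruppa \cite{KS} and Kohnen-Zagier \cite{KZ} are
\[
\frac{\langle F_f,F_f\rangle}{\langle g_f,g_f\rangle}=\frac{(k-1)!}{\pi^k}L(k,f),\qquad
\frac{|A_{F_f}(h_D)|^2}{\langle g_f,g_f\rangle}=\frac{(k-2)!\,|D|^{k-3/2}}{\pi^{k-1}}\frac{L(k-1,f,\chi_D)}{\langle f,f\rangle}.
\]
Hence, however $F_f$ is scaled,
\begin{equation}\label{eq:norm}
\frac{|A_{F_f}(h_D)|^2}{\langle F_f,F_f\rangle}\sim\frac{\pi\,L(k-1,f,\chi_D)}{L(k,f)\,\langle f,f\rangle}.
\end{equation}

\section{Congruences with non-Maass forms}

We first fix the periods. Let $\mathfrak{m}$ be the maximal ideal of $\T$ belonging to $f$. Let $H^\pm$ be the eigenspaces of complex conjugation on $\coh^1_{\mathrm{par}}(\SL_2(\Z),\Sym^{2k-4}\OO^2)_{\mathfrak{m}}$. Since $p>2k-2$ and $\ov{\rho}_f$ is irreducible, each is free of rank one over $\T_{\mathfrak{m}}$ \cite[Theorem 2.1]{FJ}. Let $\delta^\pm$ generate the $f$-eigenline of $H^\pm$ over $\OO$. The periods are defined by writing the class of $f(z)(X-zY)^{2k-4}dz$ as $\Omega_f^+\delta^++\Omega_f^-\delta^-$. Cup product is a pairing $H^+\times H^-\to\OO$ for which $\T$ is self-adjoint, and its comparison with the Petersson product \cite{Hid} gives
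\[
\eta:=(\delta^+,\delta^-)\sim\frac{\langle f,f\rangle}{\Omega_f^+\Omega_f^-}.
\]
The following lemma is due to Hida; compare \cite[Theorem 5.4]{Bro07}. It is the only property of the periods that we use, and it is the one on which \cite{Bro11} relies.

\begin{lemma}\label{lem:hida}
There is $t_0\in\HH$ with $\lambda_0(t_0)=\eta$ and $\lambda_i(t_0)=0$ for every other Maass form $F_i$.
\end{lemma}

\begin{proof}
The map $y\mapsto(y,\delta^-)\delta^+$ is a $\T_{\mathfrak{m}}$-linear endomorphism of $H^+$. By freeness it is multiplication by an element of the direct factor $\T_{\mathfrak{m}}$ of $\T$. This element multiplies $f$ by $\eta$ and kills the other newforms. Lift it to $\HH$.
\end{proof}

Put $L_{\alg}(j,f,\psi)=L(j,f,\psi)/(\tau(\psi)(2\pi i)^j\Omega_f^\pm)$, where the sign is that of $(-1)^{j-1}\psi(-1)$. Brown's ratio is
\[
\LL=\LL(k,f,D,\chi)=\frac{L(3-k,\chi)\,L_{\alg}(k-1,f,\chi_D)\,L_{\alg}(1,f,\chi)\,L_{\alg}(2,f,\chi)}{L_{\alg}(k,f)}.
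\]

\begin{theorem}\label{thm:congruence}
Suppose that $\ord_\varpi\LL=-M<0$. If $t\in\HH$ annihilates $\SNM$, then $\varpi^M$ divides $\lambda_0(t)$.
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:pullback} with $\ov{\chi}$ in place of $\chi$. Apply $tt_0$ in the variable $Z_2$, which kills every term with $i\neq0$, and take the coefficient at $(h_D,h_D)$. We find that $\lambda_0(t)\,\eta\, w$ is integral, where
\[
w=\pi^{9-5k}L_{\st}(k-2,F_f,\ov{\chi})\frac{|A_{F_f}(h_D)|^2}{\langle F_f,F_f\rangle}.
\]
By (\ref{eq:factor}), the standard $L$-value is the product of
\begin{align*}
L(k-2,\ov{\chi})&\sim\pi^{k-2}L(3-k,\chi),\\
L(2k-3,f,\ov{\chi})&\sim\pi^{2k-4}L(1,f,\chi),\\
L(2k-4,f,\ov{\chi})&\sim\pi^{2k-6}L(2,f,\chi).
\end{align*}
These relations are the functional equations, in which the conductors, Gauss sums and factorials are units. With (\ref{eq:norm}) they give
\[
\eta\,w\sim\frac{L(3-k,\chi)L(1,f,\chi)L(2,f,\chi)L(k-1,f,\chi_D)}{\pi^2\,\Omega_f^+\Omega_f^-\,L(k,f)}\sim\LL .
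\]
So $\lambda_0(t)\LL$ is integral.
\end{proof}

\section{Residually reducible representations}\label{sec:lattices}

Let $\rho_0=1\oplus\varepsilon^{-1}\oplus\sigma$, a block diagonal representation with blocks indexed by $\{1\}$, $\{2\}$ and $\{3,4\}$. The reductions of the three blocks are absolutely irreducible and distinct. By the density theorem and Nakayama's lemma,
\[
\rho_0(\OO[G])=\OO\times\OO\times\M_2(\OO).
\]
Fix $x\in\OO[G]$ with $\rho_0(x)=\diag(1,2,3,4)$, and fix $M\geq1$.

Let $U$ be $\OO(-1)$ or $T$, and let $Y$ be a finite $\OO$-module with trivial action. We call an exact sequence of $(\OO/\varpi^M)[G]$-modules
\begin{equation}\label{eq:extension}
0\to U\otimes_\OO Y\to X\to\OO/\varpi^M\to0
\end{equation}
\emph{cyclic} if $X=\OO[G]v$ for some lift $v$ of $1$ with $xv=v$.

\begin{theorem}\label{thm:column}
Let $\rho=(\rho_1,\dots,\rho_m):G\to\GL_4(E^m)$ be continuous, and suppose that no $\rho_n$ with $1\le n\le m$ has a stable line. Let $R\subset\OO^m$ be a local $\OO$-subalgebra containing $\Tr\rho(G)$, and let $\lambda:R\to\OO/\varpi^M$ be an $\OO$-algebra map with $\lambda\circ\Tr\rho=\Tr\rho_0\bmod\varpi^M$. Then there is a cyclic extension \textup{(\ref{eq:extension})} in which $X$ is a quotient of a $G$-stable finitely generated $\OO$-submodule of $\rho_1\oplus\dots\oplus\rho_m$, and either
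\begin{enumerate}
\item $U=\OO(-1)$ and $Y\ne0$, or
\item $U=T$ and $\length Y\ge M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I=\ker\lambda$. Extend $\rho$ linearly to $R[G]$, and use $\lambda$ to extend $\rho_0\bmod\varpi^M$ to a map $\varrho:R[G]\to\M_4(\OO/\varpi^M)$. By Newton's identities the characteristic polynomial of $\rho(x)$ has coefficients in $R$, and $\lambda$ maps it to that of $\varrho(x)$. By Hensel's lemma it has roots $\xi_1,\dots,\xi_4\in R$ with $\lambda(\xi_i)=i$. Conjugate $\rho$ so that $\rho(x)=\diag(\xi_1,\dots,\xi_4)$. Both $\rho$ and $\varrho$ send $e_i=\prod_{j\ne i}(x-\xi_j)/(\xi_i-\xi_j)\in R[G]$ to the $i$th diagonal matrix unit. Taking the trace of $e_iye_jz$, for $y,z\in R[G]$, gives
\begin{equation}\label{eq:trace}
\rho(y)_{ij}\rho(z)_{ji}\in R,\qquad\lambda\bigl(\rho(y)_{ij}\rho(z)_{ji}\bigr)=\varrho(y)_{ij}\varrho(z)_{ji}.
\end{equation}

Choose $s\in\OO[G]$ with $\varrho(s)_{34}=\varrho(s)_{43}=1$. Then $\rho(s)_{34}\rho(s)_{43}\in1+I$ is a unit, so after a diagonal conjugation $\rho(s)_{34}=1$ and $\rho(s)_{43}\in1+I$. Taking $z=1$ and $z=s$ in (\ref{eq:trace}), we see that the three diagonal blocks of $\rho$ have entries in $R$ and reduce modulo $I$ to $1$, $\varepsilon^{-1}$ and $\sigma$.

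Let $A_{ij}\subset E^m$ be the $R$-module of $(i,j)$ entries of $\rho(R[G])$. It is finitely generated over $\OO$, because $\rho(G)$ is compact. The elements $ye_jz$ show that $A_{ij}A_{jl}\subset A_{il}$. If $i$ and $j$ lie in the same block, then $A_{ij}=R$. If not, then $A_{ij}A_{ji}\subset I$ by (\ref{eq:trace}). In particular $A_{3j}=A_{4j}$ and $A_{i3}=A_{i4}$ for all $i,j$.

Put $C=A_{21}$ and $B=A_{31}$, and write modules of column vectors by listing their four components. The first basis vector $v$ generates the $R[G]$-module
\[
P=(R,C,B,B).
\]
By the relations above, $P_0=(I,C,B,B)$ is a submodule, and $P/P_0=\OO/\varpi^M$ with trivial action. Since $R=\OO+I$, every quotient of $P/IP$ is generated over $\OO[G]$ by $v$, and $xv=v$ in it. We now choose such a quotient.

Let $C'=IC+A_{23}B$. The relations show that $P_1=(I,C',B,B)\supset IP$ is a submodule, and that $P_0/P_1=\OO(-1)\otimes C/C'$. If $C'\ne C$, then $X=P/P_1$ satisfies (1).

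If $C'=C$, then $C=A_{23}B$ by Nakayama's lemma, and so $A_{32}C\subset IB$. Hence $P_2=(I,C,IB,IB)\supset IP$ is a submodule, and $P_0/P_2=T\otimes Y$ with $Y=B/IB$. The $R$-module $B$ is faithful. Indeed, otherwise its projection to the $n$th factor of $E^m$ would vanish for some $n$. So would that of $C=A_{23}B$, and $v$ would span a stable line in $\rho_n$. The Fitting ideal of $B$ is contained in its annihilator, so it is zero. By base change the Fitting ideal of $Y$ over $R/I=\OO/\varpi^M$ is zero. That ideal is generated by $\varpi^{\length Y}$, so $X=P/P_2$ satisfies (2).
\end{proof}

\section{Selmer groups}

For $U$ as above put $V_U=U\otimes E$ and $W_U=V_U/U$, so that $W_T=W$. Following \cite{BlK}, let $\coh^1_f(\Q_\ell,V_U)$ consist of the unramified classes if $\ell\ne p$ and of the crystalline classes if $\ell=p$. Let $\coh^1_f(\Q_\ell,W_U)$ be its image in $\coh^1(\Q_\ell,W_U)$. The group $\Sel(W_U)$ consists of the classes in $\coh^1(\Q,W_U)$ that lie in $\coh^1_f$ at every $\ell$. For $\ell\ne p$ this only asks that the class be unramified, because $V_U/(\Frob_\ell-1)V_U$ maps onto $W_U/(\Frob_\ell-1)W_U$. The Pontryagin dual $S(W)$ of $\Sel(W)$ has the same length as $\Sel(W)$, possibly infinite.

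Call a representation \emph{short} if it is crystalline at $p$ with Hodge-Tate weights in $[1-k,k-2]$. Both choices of $V_U$ are short. The interval contains $0$ and has length $2k-3\le p-2$, so Fontaine-Laffaille theory gives the following standard fact. In it we identify $U/\varpi^M$ with $W_U[\varpi^M]$.

\begin{proposition}[{\cite[\S4]{BlK}, \cite[\S2.1]{DFG}}]\label{prop:FL}
Suppose that an extension of $\OO/\varpi^M$ by $U/\varpi^M$ is killed by $\varpi^M$ and is a quotient of a stable lattice in a short representation. Then its class maps into $\coh^1_f(\Q_p,W_U)$.
\end{proposition}

\begin{lemma}\label{lem:classes}
If \textup{(\ref{eq:extension})} is cyclic and $X$ is a quotient of a stable lattice in a short representation of $G$, then $\length\Sel(W_U)\ge\length Y$.
\end{lemma}

\begin{proof}
The module $Y^*=\Hom_\OO(Y,\OO/\varpi^M)$ has the same length as $Y$. To $\theta\in Y^*$ attach the class in $\coh^1(G,W_U)$ of the cocycle $g\mapsto(1\otimes\theta)(gv-v)$. This is the class of the pushout of (\ref{eq:extension}) along $1\otimes\theta$, which is a quotient of $X\oplus U/\varpi^M$. By Proposition \ref{prop:FL} it lies in $\Sel(W_U)$. It remains to see that the resulting linear map $Y^*\to\Sel(W_U)$ is injective.

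Suppose that the cocycle is $g\mapsto gw-w$ with $w\in W_U$. Then $(1\otimes\theta)(yv)=yw$ for every $y$ in the augmentation ideal $\mathfrak{a}$ of $\OO[G]$. As $\rho_0(x-1)=\diag(0,1,2,3)$, the element $x-1$ lies in $\mathfrak{a}$ and is invertible on $W_U$. It kills $v$, so $w=0$, and $1\otimes\theta$ vanishes on $\mathfrak{a}v$. But $X=\OO v+\mathfrak{a}v$ and $\OO v$ maps isomorphically onto $\OO/\varpi^M$, so $\mathfrak{a}v=U\otimes Y$. Hence $\theta=0$.
\end{proof}

\begin{lemma}\label{lem:herbrand}
If $U=\OO(-1)$, then $\Sel(W_U)=0$.
\end{lemma}

\begin{proof}
We have $\coh^1_f(\Q_p,E(-1))=0$ by \cite[Example 3.9]{BlK}, and $\coh^0(\Q_p,W_U)=0$. So a nonzero Selmer class killed by $\varpi$ comes from a nonzero class in $\coh^1(G,U/\varpi)$ that is trivial at $p$. Its restriction to $\Q(\mu_p)$ is a nonzero equivariant homomorphism from the class group to $U/\varpi$. The eigenspace of the $p$-part of the class group for the inverse of the Teichm\"uller character is therefore nonzero. By Herbrand's theorem \cite[Theorem 6.17]{Was}, $p$ then divides the numerator of $B_2=1/6$, which is absurd.
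\end{proof}

\section{The lower bound}

The last ingredient is the Galois representation of a non-Maass form, together with the Ramanujan bound for such forms.

\begin{theorem}[{\cite{Wei05}, \cite{Wei09}, \cite{Fal}, \cite{Urb05}}]\label{thm:galois}
Let $F\in\SNM$ be an eigenform. For $E$ large enough there is a continuous representation $\rho_F:G\to\GL_4(E)$, crystalline at $p$ with Hodge-Tate weights in $[0,2k-3]$, with the following property. For $\ell\ne p$, the trace of $\rho_F(\Frob_\ell)$ is the eigenvalue of $T^S(\ell)$ on $F$, and the eigenvalues of $\rho_F(\Frob_\ell)$ have complex absolute value $\ell^{k-3/2}$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $M\ge1$, and suppose that $\varpi^M$ divides $\lambda_0(t)$ for every $t\in\HH$ that annihilates $\SNM$. Then $\length_\OO S(W)\ge M$.
\end{theorem}

The hypothesis holds if the quotient of the Hecke algebra of $\SNM$ by the CAP ideal of $F_f$ is $\OO/\varpi^M$. So this contains Brown's bound by the CAP ideal.

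\begin{corollary}\label{cor:main}
Let $k>3$, let $p>2k-2$ be prime, and let $f\in S_{2k-2}(\SL_2(\Z))$ be a newform with $\ov{\rho}_f$ irreducible. Let $D$ be a fundamental discriminant with $(-1)^{k-1}D>0$ and $\chi_D(-1)=-1$. Let $\chi$ be a Dirichlet character of conductor $N>1$, and assume that $p\nmid ND$. If
\[
\ord_\varpi\LL(k,f,D,\chi)=-M<0,
\]
then $\length_\OO S(W)\ge M$. In particular $\ord_p(\#S(W))\ge M$.
\end{corollary}

\begin{proof}
The conditions on $D$ say that $D<0$ and $k$ is even. The character $\chi$ is even, since otherwise $L(3-k,\chi)=0$ and $\LL=0$. Our standing assumptions therefore hold, and we combine Theorems \ref{thm:congruence} and \ref{thm:main}.
\end{proof}

This is the main result of \cite{Bro11} without the hypotheses that $f$ be ordinary and that $p$ not divide the index of $\Gamma_0(N)$ in $\Sp_4(\Z)$. The remaining hypothesis there, that $f$ have real coefficients, always holds at level one.

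\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $t=1$ shows that $\SNM\ne0$. Number the basis so that $F_1,\dots,F_m$ span $\SNM$, and let $R\subset\OO^m$ be the image of $\HH$ under $(\lambda_1,\dots,\lambda_m)$. By hypothesis $\lambda_0$ induces a map $\lambda:R\to\OO/\varpi^M$. The ring $R$ is a product of local rings, each cut out by a subset of the indices, and $\lambda$ factors through one of them. We discard the other indices, so that $R$ is local.

The representations $\rho_n=\rho_{F_n}\otimes\varepsilon^{1-k}$, $1\le n\le m$, are short. Put $\rho=(\rho_1,\dots,\rho_m)$. For $\ell\ne p$ the trace of $\rho(\Frob_\ell)$ lies in $R$, and $\lambda$ maps it to
\[
\ell^{1-k}\bigl(\ell^{k-1}+\ell^{k-2}+a_f(\ell)\bigr)=\Tr\rho_0(\Frob_\ell).
\]
Since $R$ is closed and $\lambda$ is continuous, Chebotarev's theorem extends both statements to all of $G$. A stable line in $\rho_n$ would give a crystalline character of $G$, which is an integer power of $\varepsilon$ by class field theory. This is impossible, because the eigenvalues of $\rho_n(\Frob_\ell)$ have absolute value $\ell^{-1/2}$.

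Theorem \ref{thm:column} now provides a cyclic extension. Subrepresentations of $\rho_1\oplus\dots\oplus\rho_m$ are short, so Lemma \ref{lem:classes} applies to it. Case (1) is then excluded by Lemma \ref{lem:herbrand}, and case (2) gives $\length\Sel(W)\ge\length Y\ge M$.
\end{proof}

\end{document}
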